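\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\fint}{\frac{1}{2\pi}\int_{-\pi}^{\pi}}

\begin{document}

\title{Colored-Gaussian Multiple Descriptions: A Spectral Form for $K$ Descriptions, With and Without a Central Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric two-description rate-distortion function (RDF) of a stationary Gaussian source has an explicit spectral form in two Lagrange multipliers. We extend this form to $K$ descriptions, of which any $k$ must yield distortion $D_k$ and any $l>k$ must yield distortion $D_l$. For $l=K$ the extension covers every $k$ and all non-degenerate distortion pairs. For $l<K$ no receiver has all the descriptions, and the problem has been open even for a white source. We solve it on an open set of distortion pairs, for every source spectrum, when $k>K/2$ and $l$ is large enough. For example, it suffices that $k\ge 3K/4$ and $K-l\le (K-k)/4$, or that $l=3k/2<K<2k$. The converse shifts Ozarow's auxiliary variable by a function of the descriptions and then uses the eigenvalues of the Johnson scheme. We also show that for $l<K$ the form cannot hold for all distortion pairs.
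\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} multiple-description (MD) coding, a source is encoded into $K$ descriptions, some of which may be lost on the way to the decoder. In the symmetric problem all descriptions have the same rate, and the required distortion depends only on how many of them arrive. We study two such requirements: any $k$ descriptions must give mean-squared error $D_k$, and any $l>k$ descriptions must give $D_l$. The classical problem is $(k,l,K)=(1,2,2)$.

Ozarow~\cite{Oz} solved the classical problem for a white Gaussian source, by proving that the region of El Gamal and Cover~\cite{EGC} is tight. Chen, Tian and Diggavi~\cite{CTD} expressed the answer for a colored source as a minimization over distortion spectra. {\O}stergaard, Kochman and Zamir~\cite{OKZ} carried out this minimization in the symmetric case. They showed that the rate-distortion function (RDF) is parametrized by two Lagrange multipliers, with one cubic equation to be solved at each frequency.

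For more descriptions, Pradhan, Puri and Ramchandran (PPR)~\cite{PPR1,PPR2} proposed correlated quantization followed by binning. Wang and Viswanath~\cite{WV1,WV2} proved that this is optimal when $l=K$, for memoryless vector sources under covariance constraints; an explicit scalar formula appears in~\cite{MOZ}. Song, Shao and Chen~\cite{SSC} found the least distortions at the intermediate levels among codes that are optimal for $l=K$. The sum rate is also known for tree-structured families of receivers~\cite{XCW}. None of these results covers $l<K$. There the lower bound of Tian, Mohajer and Diggavi~\cite{TMD} is within a constant of the RDF, but it is no larger than the same bound for $l$ descriptions, so it assigns no cost to the other $K-l$. Tian and Chen~\cite{TC} showed that the PPR scheme can sometimes be improved. To our knowledge, the RDF has not been determined on any open set of distortion pairs for which $l<K$ and both constraints are active.

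In the first part of this paper we state a two-parameter spectral form for general $(k,l,K)$. At each frequency it requires the unique root in $(k/l,1)$ of a quartic, which becomes a cubic when $l=K$. Theorem~\ref{thm:stat} shows that this form is the RDF at all non-degenerate distortion pairs if $l=K$; the spectral form of~\cite{OKZ} is the case $(1,2,2)$. The main new assertion concerns $l<K$. For a large family of triples, the smallest being $(4,6,7)$, the form is the RDF whenever the ratio of the multipliers is at most an explicit constant. Proposition~\ref{prop:fail} shows that some bound on this ratio is necessary.

In the second part we prove the converse. Ozarow's method conditions the descriptions on a noisy copy $Y$ of the source. It gives a tight bound in terms of the distortion obtained from all $K$ descriptions, but for $l<K$ that distortion is unconstrained. If every estimate were a sum of functions of single descriptions, a small $D_l$ would force it to be small as well. We replace $Y$ by $Y-f$, where $f$ is a function of the descriptions that measures the departure from this structure. The new bound charges rate for the departure, and in the stated range the charge is at least the gain in distortion.

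Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:channel} puts the PPR test channel in a convenient form. The optimal spectra and the main theorems are in Section~\ref{sec:spectra}. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stationary Gaussian Processes}
Let $X$ be a zero-mean stationary Gaussian process with positive finite variance and spectral density $S_X(\omega)$. We assume nothing else about $S_X$. The Karhunen--Lo\`eve transform (KLT) maps an $N$-block of $X$ orthogonally to independent components with variances $\eta_{N,1},\dots,\eta_{N,N}>0$. Szeg\H{o}'s theorem for integrable spectra~\cite{TZ} gives
\begin{equation}\label{szego}
\lim_{N\to\infty}\frac1N\sum_{i=1}^N\psi(\eta_{N,i})=\fint\psi(S_X(\omega))\,d\omega
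\end{equation}
for continuous $\psi$ of compact support. For $\psi(\eta)=\eta$ the two sides agree at every $N$. Hence \eqref{szego} extends to all continuous $\psi$ with $\psi(\eta)=O(1+\eta)$.

\subsection{Symmetric MD Coding with Two Levels}
Fix $1\le k<l\le K$. A code maps an $N$-block to finite-valued descriptions $M_1,\dots,M_K$. For $S\subseteq[K]=\{1,\dots,K\}$, write $M_S=(M_a)_{a\in S}$. A triple $(R,D_k,D_l)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $N$, there is a code with two properties. Each $M_a$ takes at most $e^{N(R+\epsilon)}$ values. For $j\in\{k,l\}$ and every $S$ of size $j$, the block can be estimated from $M_S$ with mean-squared error at most $D_j+\epsilon$ per sample.

The RDF $R(D_k,D_l)$ is the least achievable $R$. It is finite and non-increasing for $D_k,D_l>0$, and it is convex by time sharing. A pair $(D_k,D_l)$ is \emph{non-degenerate} if dropping either one of the two constraints strictly lowers the RDF.

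\subsection{The White Quadratic-Gaussian Case}
We use two known achievability results for a white Gaussian source of unit variance. First, let $\sigma_q^2>0$ and $-1/(K-1)<\rho<1$. By~\cite{PPR1} (see also~\cite[Sec.~II]{MOZ}), the rate
\begin{equation}\label{pprR}
\frac1{2k}\log\frac{k+\sigma_q^2(1+(k-1)\rho)}{\sigma_q^2(1-\rho)}+\frac1{2K}\log\frac{1-\rho}{1+(K-1)\rho}
\end{equation}
is achievable, with the following distortion from any $j\ge k$ descriptions:
\begin{equation}\label{pprD}
D_j=\frac{\sigma_q^2(1+(j-1)\rho)}{j+\sigma_q^2(1+(j-1)\rho)}.
\end{equation}
Second, one may add a layer of independent Gaussian test channels that is decoded from any $l$ descriptions~\cite{PPR2}. This lowers $D_l$ to any $D\in(0,D_l]$, at an additional rate per description of
\begin{equation}\label{layer}
\frac1{2l}\log\frac{D_l}{D}.
\end{equation}

\subsection{Additional Notation}
Logarithms are natural. We put
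\[
m=K-k,\qquad m'=K-l,\qquad \delta=l-k,\qquad \alpha=\frac{km'}{lm}.
\]
Thus the two levels tolerate $m$ and $m'$ losses, and
\begin{equation}\label{alpha}
1-\alpha=\frac{\delta K}{lm},\qquad \frac1l=\frac{\alpha}{k}+\frac{1-\alpha}{K}.
\end{equation}

\section{Two-Variable Form of the PPR Test Channel}\label{sec:channel}

\subsection{White Source}
For $0\le u<1/K$ and $v\ge0$, define
\begin{equation}\label{rD}
r(u,v)=\frac1{2k}\log(1+kv)-\frac1{2K}\log(1-Ku),\qquad
\Delta_j(\eta,u,v)=\eta\,\frac{1-ju}{1+jv}.
\end{equation}

\begin{proposition}\label{prop:white}
The triple $(r,\Delta_k,\Delta_l)$ is achievable for a white Gaussian source of variance $\eta$.
\end{proposition}
\begin{IEEEproof}
The case $u=v=0$ is trivial. Otherwise substitute $\sigma_q^2=(1-u)/(u+v)$ and $\rho=-u/(1-u)$ in \eqref{pprR} and \eqref{pprD}, and scale the source.
\end{IEEEproof}

For $(k,l,K)=(1,2,2)$, the two noise variances of the differential test channel in~\cite{OKZ} are $\Theta_-=\eta/(2+2v)$ and $\Theta_+=(1-2u)\Theta_-$.

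\subsection{Stationary Source}
\begin{proposition}\label{prop:ach}
Let $u(\eta)\in[0,1/K)$ and $v(\eta)\ge0$ be continuous on $[0,\infty)$, with $r(u(\eta),v(\eta))=O(1+\eta)$. Then the triple
\begin{equation}\label{param}
R=\fint r(u,v)\,d\omega,\qquad D_j=\fint\Delta_j(S_X(\omega),u,v)\,d\omega\quad(j=k,l),
\end{equation}
with $u$ and $v$ evaluated at $\eta=S_X(\omega)$, is achievable.
\end{proposition}
\begin{IEEEproof}
Split $[0,\eta_{\max}]$ into finitely many intervals, whose right endpoints are values that $S_X$ takes only on null sets. Apply the KLT. The components whose variances lie in a given interval become white after normalization. Encode them by Proposition~\ref{prop:white}, with $u$ and $v$ evaluated at the right endpoint. Leave undescribed the components with variance above $\eta_{\max}$, and those in intervals that contain $o(N)$ components. By \eqref{szego}, the rate and distortions converge to \eqref{param} if we let first $N\to\infty$, then the mesh tend to zero, and then $\eta_{\max}\to\infty$.
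\end{IEEEproof}

\section{Optimal Distortion Spectra with Two Parameters}\label{sec:spectra}

\subsection{$N$ Parallel Gaussian Sources}
Fix multipliers $\lambda_k,\lambda_l>0$. The Lagrangian of a component of variance $\eta$ is
\[
\Lag(\eta,u,v)=r(u,v)+\lambda_k\Delta_k(\eta,u,v)+\lambda_l\Delta_l(\eta,u,v).
\]
Let $\Lag^*(\eta)$ be its minimum over $0\le u<1/K$, $v\ge0$. We also put
\[
p=\frac{l\lambda_l}{k\lambda_k},\qquad A(x)=m+px(K-lx),\qquad B(x)=m+pm'x^2 .
\]
The next definition extends the one in~\cite{OKZ}.

\begin{definition}[Support]
A variance $\eta$ is \emph{supported} if $2(k\lambda_k+l\lambda_l)\eta>1$.
\end{definition}

\begin{lemma}\label{lem:opt}
The minimizer of $\Lag(\eta,\cdot,\cdot)$ is unique, and it is continuous in $(\eta,\lambda_k,\lambda_l)$. It equals
\begin{equation}\label{uv}
u=\frac{px(1-x)}{A(x)},\qquad v=\frac{1-x}{lx-k}.
\end{equation}
Here $x=1$ if $\eta$ is not supported. Otherwise $x$ is the only root in $(k/l,1)$ of
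\begin{equation}\label{quartic}
2k\lambda_k\eta\,(lx-k)(1+px)B(x)=\delta xA(x).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

Lemma~\ref{lem:opt} optimizes within one family of codes. We now give a range of multipliers in which no other code does better.

\begin{definition}[Admissible multipliers]\label{def:adm}
Let $p_0$ be given by the first of the following cases that applies.
\begin{itemize}
\item[(a)] If $l=K$, then $p_0=\infty$.
\item[(b)] If $k>K/2$, $\delta$ divides $k$, and $\delta(K-1)\ge km$, then $p_0=(2k-K)/K$.
\item[(c)] If $k>K/2$, then
\[
p_0=\frac1K\left(\frac{k\,\delta K\kappa}{\delta K\kappa+km'}-m\right),\qquad\text{where }\ \kappa=\left\lfloor\frac km\right\rfloor\frac{m^2(k-m)^2}{k^4}.
\]
\end{itemize}
The multipliers are \emph{admissible} if one of these cases applies and $p\le p_0$.
\end{definition}

Case (b) includes all triples with $l=3k/2<K<2k$. In case (c), with $s=m/k$, we have $p_0>0$ exactly when
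\begin{equation}\label{wedge}
\frac{K-l}{l-k}<s\lfloor 1/s\rfloor(1+s)(1-s)^3 .
\end{equation}
The right side is positive for every $k>K/2$ and tends to $1$ as $k/K\to1$. For $s\le1/4$ it is at least $(1+s)(1-s)^4>0.39$. For $1/4<s\le1/3$ it equals the log-concave function $3s(1+s)(1-s)^3$, which exceeds $0.39$ at both endpoints. Hence $p_0>0$ whenever $k\ge3K/4$ and $K-l\le(K-k)/4$.

\begin{theorem}[Converse for parallel sources]\label{thm:par}
Let $X_1,\dots,X_N$ be independent zero-mean Gaussian variables with variances $\eta_i>0$, and let $M_1,\dots,M_K$ be any descriptions of them. Let $e_{j,i}$ be the average of $\E(X_i-\E[X_i|M_S])^2$ over the sets $S$ of size $j$. For admissible multipliers,
\[
\frac1K\sum_{a=1}^KH(M_a)+\sum_{i=1}^N(\lambda_ke_{k,i}+\lambda_le_{l,i})\ \ge\ \sum_{i=1}^N\Lag^*(\eta_i).
\]
\end{theorem}

The proof is in Section~\ref{sec:converse}. The bound involves only averages over descriptions and over receivers, so it also applies to unbalanced codes. Through the KLT it applies to any correlated Gaussian vector with a nonsingular covariance matrix.

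\subsection{A Stationary Gaussian Process}
\begin{theorem}[Two-parameter form of the symmetric $K$-description RDF]\label{thm:stat}
Let $(\lambda_k,\lambda_l)$ be admissible. Take $u(\eta)$ and $v(\eta)$ from Lemma~\ref{lem:opt}, and define $(R,D_k,D_l)$ by \eqref{param}. Then
\[
R(D_k,D_l)=R .
\]
If $l=K$, every non-degenerate pair arises in this way. If $l<K$ and $p_0>0$, the pairs that arise include a non-empty open set of non-degenerate pairs.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:stat}.
\end{IEEEproof}

\subsection{Example}
Let the source be white, and let $l<K$ and $p_0>0$. Given $v>0$, put $x=(1+kv)/(1+lv)$. For each $p$ we can choose $\lambda_k$ so that \eqref{quartic} holds, and $u$ in \eqref{uv} increases with $p$. Theorem~\ref{thm:stat} therefore gives
\[
R(\Delta_k,\Delta_l)=r(u,v)\qquad\text{for all }\ 0<u\le\frac{p_0x(1-x)}{m+p_0x(K-lx)} .
\]
This is a band along the curve $u=0$, on which the first level alone determines the rate. For $(4,6,7)$ we have $p_0=1/7$. With unit variance and $v=1$,
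\[
R\Big(\frac{1-4u}5,\frac{1-6u}7\Big)=\frac18\log5-\frac1{14}\log(1-7u),\qquad 0<u\le\frac5{562}.
\]

The distortions in \eqref{rD} do not depend on $K$. So throughout the band, the RDF exceeds the RDF for $l$ descriptions by exactly
\[
\frac1{2l}\log(1-lu)-\frac1{2K}\log(1-Ku)=\frac{(K-l)u^2}{4}+O(u^3).
\]
The difference is small but strictly positive. In particular, the bound of~\cite{TMD} is not tight anywhere in the band.

\subsection{Necessity of a Bound on the Multipliers}
One would like the form to hold for all multipliers, as it does when $l=K$. This is false for every triple with $l<K$.

\begin{proposition}\label{prop:fail}
Let the source be white with supported variance $\eta$, and take $x,u,v$ from Lemma~\ref{lem:opt}. If
\begin{equation}\label{fail}
pm'x^2\big(p(1-x)-1\big)>m,
\end{equation}
then $R(\Delta_k,\Delta_l)<r(u,v)$. For $l<K$ and any fixed $x\in(k/l,1)$, this happens for all large $p$.
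\end{proposition}
\begin{IEEEproof}
The gradient of $\Delta_j$ in $(u,v)$ is a nonzero multiple of $(1,\Delta_j/\eta)$, and $\Delta_l<\Delta_k$. Hence $(\Delta_k,\Delta_l)$ are local coordinates. In these coordinates, stationarity of $\Lag$ gives $\partial r/\partial\Delta_l=-\lambda_l$.

Raise $\Delta_l$ by $\epsilon$ with $\Delta_k$ fixed, and then restore it with the second layer \eqref{layer}. The rate changes by $\epsilon\,(1/(2l\Delta_l)-\lambda_l)+O(\epsilon^2)$. By \eqref{uv} and \eqref{quartic},
\[
2l\lambda_l\Delta_l=\frac{px(m+pm'x)}{(1+px)B(x)},
\]
which exceeds $1$ exactly when \eqref{fail} holds.
\end{IEEEproof}

\section{The Converse}\label{sec:converse}

We work in the setting of Theorem~\ref{thm:par}. For each component $i$, choose $t>0$ and $v\ge0$ such that $u=tv<1/K$. We suppress the index $i$ on all quantities that belong to one component. Define
\begin{equation}\label{consts}
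\begin{gathered}
\sigma=\eta(1+t),\qquad b_j=\frac1j+v,\qquad g_j=b_k+\frac{b_k-b_j}{t},\\
\nu_k=\frac{b_k}{2\sigma},\qquad \nu_K=\frac{Ktb_K^2}{2\sigma(1-Ku)}.
\end{gathered}
\end{equation}
Let $V_S=\E[X_i|M_S]$ and $\varepsilon_j=e_j-\Delta_j$. From \eqref{rD},
\begin{equation}\label{ident}
\Delta_j+t\eta=\frac{\sigma}{1+jv},\qquad \eta-\Delta_j=\frac{\sigma v}{b_j}.
\end{equation}

\subsection{A Shifted Auxiliary Variable}
Let $k<n\le K$. A \emph{design of order $n$} consists of a set $T\subseteq[K]$ of size $n$ and a probability distribution $w$ on the $k$-subsets of $T$ that covers each element of $T$ with probability $k/n$. For each component, put
\[
P(w)=\frac1{K!}\sum_\pi\E\Big(b_nV_{\pi T}-b_k\sum_Sw_SV_{\pi S}\Big)^2,
\]
where $\pi$ ranges over the permutations of $[K]$.

\begin{lemma}\label{lem:shift}
For every design $w$ of order $n$,
\begin{equation}\label{shift}
\frac1K\sum_{a=1}^KH(M_a)\ \ge\ \sum_{i=1}^N\left[r(u,v)-\nu_k\varepsilon_k-\nu_K\varepsilon_K+\frac{P(w)}{2\sigma g_n}\right].
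\end{equation}
\end{lemma}

Without its last term, \eqref{shift} is a linearized form of the bound in~\cite{WV2,TMD}. The last term is what the shift adds.

\begin{IEEEproof}
Write $X=(X_1,\dots,X_N)$. Let $Y=X+Z$, where the $Z_i\sim\mathcal N(0,t\eta)$ are independent of each other and of $(X,M_{[K]})$. Let $f=f(M_T)\in\mathbb R^N$, to be chosen below, and put $Y'=Y-f$.

\emph{Step 1: entropies.} Shearer's inequality~\cite{MT} gives $\sum_Sw_SH(M_S|Y')\ge(k/n)H(M_T|Y')$. Therefore
\[
\frac1n\sum_{a\in T}H(M_a)\ge\frac1k\sum_Sw_SH(M_S)\ge\frac1k\sum_Sw_SI(Y';M_S)+\frac1nH(M_T|Y').
\]
Since $f$ is a function of $M_T$, we have $h(Y'|M_T)=h(Y|M_T)$. So $H(M_T|Y')=H(M_T|Y)+h(Y)-h(Y')$, and
\begin{equation}\label{step1}
\begin{split}
\frac1n\sum_{a\in T}H(M_a)\ge{}&\frac1nH(M_T|Y)+\Big(\frac1k-\frac1n\Big)\big[h(Y')-h(Y)\big]\\
&+\frac1k\sum_Sw_S\big[h(Y)-h(Y'|M_S)\big].
\end{split}
\end{equation}

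\emph{Step 2: the two brackets.} Conditioning on $(X,M_T)$ and using convexity of divergence gives $D(P_{Y'}\|P_Y)\le\sum_i\E f_i^2/(2t\eta)$. This coupling bound is standard; compare~\cite{PW}. As $Y$ is Gaussian with component variances $\sigma$,
\begin{equation}\label{br1}
\begin{split}
h(Y')-h(Y)&=\sum_i\frac{\E (Y_i')^2-\sigma}{2\sigma}-D(P_{Y'}\|P_Y)\\
&\ge-\sum_i\frac1\sigma\Big(\E[X_if_i]+\frac{\E f_i^2}{2t}\Big).
\end{split}
\end{equation}
Next, bound $h(Y'|M_S)$ by its cross-entropy against independent Gaussians with means $V_S$ and variances $\sigma/(1+kv)$. By \eqref{ident}, this yields
\begin{equation}\label{br2}
\frac1k\big[h(Y)-h(Y'|M_S)\big]\ge\sum_i\left[\frac{\log(1+kv)}{2k}-\nu_k\big(\E(X_i-V_S-f_i)^2-\Delta_k\big)\right].
\end{equation}

\emph{Step 3: choice of the shift.} Insert \eqref{br1} and \eqref{br2} in \eqref{step1}, and use $1/k-1/n=b_k-b_n$. The terms that contain $f_i$ add up to
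\[
\frac1\sigma\E\Big[\Big(b_nX_i-b_k\sum_Sw_SV_S\Big)f_i\Big]-\frac{g_n}{2\sigma}\E f_i^2 .
\]
Here $X_i$ may be replaced by $V_T$, because $f_i$ is a function of $M_T$. Put $W=b_nV_T-b_k\sum_Sw_SV_S$ and choose $f_i=W/g_n$. The displayed terms then equal $\E W^2/(2\sigma g_n)$.

Apply this to each permuted design, with its own shift, and average over $\pi$. By Shearer's inequality, the average of $H(M_{\pi T}|Y)/n$ is at least $H(M|Y)/K$, where $M=M_{[K]}$. We obtain
\begin{equation}\label{step3}
\frac1K\sum_aH(M_a)\ge\frac{H(M|Y)}K+\sum_i\left[\frac{\log(1+kv)}{2k}-\nu_k\varepsilon_k+\frac{P(w)}{2\sigma g_n}\right].
\end{equation}

\emph{Step 4: the remaining entropy.} This is the worst-noise argument of~\cite{DC}. Since $M-X-Y$ is a Markov chain,
\[
H(M|Y)\ge I(X;M)-I(Y;M)=h(X)-h(Y)+h(Z)-h(Z|Y,M).
\]
A linear estimate of $Z_i$ from $Y_i-V_{[K]}$ has mean-squared error $t\eta\,e_K/(t\eta+e_K)$. Also $e_K>0$, because $M$ is finite-valued. Hence
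\[
\frac{H(M|Y)}K\ge\sum_i\frac1{2K}\log\frac{\eta(e_K+t\eta)}{\sigma e_K}\ge\sum_i\left[-\frac{\log(1-Ku)}{2K}-\nu_K\varepsilon_K\right].
\]
The second inequality replaces a convex function of $e_K$ by its tangent at $\Delta_K$, computed from \eqref{ident}. Together with \eqref{step3}, this proves the lemma.
\end{IEEEproof}

\subsection{A Second-Moment Inequality}
The bound \eqref{shift} contains $\varepsilon_K$, whereas the constraint is on $\varepsilon_l$. The discrepancy between them is
\begin{equation}\label{Phi}
\Phi=\alpha b_k^2\varepsilon_k+(1-\alpha)b_K^2\varepsilon_K-b_l^2\varepsilon_l .
\end{equation}
It vanishes when $l=K$. For $l<K$ it is controlled by the new term in \eqref{shift}.

\begin{lemma}\label{lem:moment}
In case (b) of Definition~\ref{def:adm}, there is a design $w$ of order $l$ such that $\Phi\le P(w)$. In case (c), there are designs $w$ of order $l$ and $w'$ of order $K$ such that
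\[
\Phi\le P(w)+\frac\alpha\kappa P(w').
\]
The designs depend only on $(k,l,K)$, and the inequalities hold for every component of every code.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:moment}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:par}}
First consider a component with $2(k\lambda_k+l\lambda_l)\eta\ge1$. Take $x,u,v$ from Lemma~\ref{lem:opt}. Equation \eqref{quartic} holds also in the case of equality, where $x=1$. Put $\tau=lx-k$ and choose $t=px\tau/A$, so that $t>0$ and $u=tv$. Substitution gives
\[
b_k=\frac{\delta x}{k\tau},\qquad b_l=\frac{\delta}{l\tau},\qquad 1-Ku=\frac BA,\qquad 1+t=\frac{m(1+px)}{A}.
\]
With these, \eqref{quartic} reads $2\sigma\lambda_k=mb_k/B$. It follows that
\[
\nu_k=\frac{\lambda_kB}{m},\qquad \zeta:=\frac{2\sigma\lambda_l}{b_l^2}=\frac{ml\,px\tau}{\delta B},\qquad (1-\alpha)\zeta=\frac{Kt}{1-Ku}.
\]
Since $\alpha\lambda_lb_k^2/b_l^2=\lambda_kpm'x^2/m$, we get
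\[
\nu_k=\lambda_k+\frac{\lambda_l}{b_l^2}\,\alpha b_k^2,\qquad \nu_K=\frac{\lambda_l}{b_l^2}(1-\alpha)b_K^2 ,
\]
and therefore
\begin{equation}\label{cancel}
\lambda_k\varepsilon_k+\lambda_l\varepsilon_l-\nu_k\varepsilon_k-\nu_K\varepsilon_K=-\frac{\zeta\Phi}{2\sigma}.
\end{equation}

Put $\theta=(m+pK)/k$, which is the same for all components. From $x\le1$ and $B\ge m$,
\begin{equation}\label{theta}
\zeta g_l=\frac{m(plx^2+A)}{kB}=\frac{m(m+pKx)}{kB}\le\theta,\qquad \zeta g_K\le\frac{\theta}{1-\alpha}.
\end{equation}
The second bound holds because $b_k-b_l=(1-\alpha)(b_k-b_K)$, which gives $(1-\alpha)g_K\le g_l$.

Now define, with the designs of Lemma~\ref{lem:moment},
\[
\Gamma=\begin{cases}
0&\text{in case (a)},\\[1mm]
P(w)/(2\sigma g_l)&\text{in case (b)},\\[1mm]
\theta P(w)/(2\sigma g_l)+(1-\theta)P(w')/(2\sigma g_K)&\text{in case (c)}.
\end{cases}
\]
The condition $p\le p_0$ says that $\theta\le1$ in case (b), and that $\theta\alpha/((1-\alpha)\kappa)\le1-\theta$ in case (c). Lemma~\ref{lem:moment} and \eqref{theta} thus give $\Gamma\ge\zeta\Phi/(2\sigma)$; in case (a) both sides are zero. By \eqref{cancel},
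\begin{equation}\label{key}
\lambda_k\varepsilon_k+\lambda_l\varepsilon_l-\nu_k\varepsilon_k-\nu_K\varepsilon_K+\Gamma\ge0 .
\end{equation}

Next consider a component with $2(k\lambda_k+l\lambda_l)\eta<1$. Multiply both multipliers by the factor $c>1$ that makes this an equality. This leaves $p$ and $\theta$ unchanged. The argument above, with $x=1$ and $u=v=0$, gives \eqref{key} for the enlarged multipliers. Here $\varepsilon_j=e_j-\eta\le0$, so \eqref{key} also holds for the original multipliers.

Finally, Lemma~\ref{lem:shift} gives
\[
\frac1K\sum_aH(M_a)\ge\sum_i\big[r(u,v)-\nu_k\varepsilon_k-\nu_K\varepsilon_K+\Gamma\big].
\]
In case (a) we have dropped a non-negative term, and in case (c) we have averaged two instances of the lemma with weights $\theta$ and $1-\theta$. Add $\sum_i(\lambda_ke_k+\lambda_le_l)$ to both sides and apply \eqref{key}. The right side is then at least $\sum_i(r+\lambda_k\Delta_k+\lambda_l\Delta_l)=\sum_i\Lag^*(\eta_i)$. \hfill\IEEEQED

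\section{Conclusions and Discussion}\label{sec:concl}
The two-parameter spectral form extends from two descriptions to any number. With a central receiver it describes all non-degenerate distortion pairs. Without one, it is exact on an open set of distortion pairs for the triples of Definition~\ref{def:adm} with $p_0>0$. On that set, it is optimal to encode the frequency bands separately, each with a single PPR layer.

The solution for $l<K$ is partial. The converse needs $m/k<\theta\le1$, so it does not reach $k\le K/2$; in particular $(1,2,3)$ remains open. It also says nothing when both case (b) and \eqref{wedge} fail. For the triples it does cover, there is a gap between $p_0$ and the threshold \eqref{fail} beyond which the form is false. We have not treated the time-domain realization given in~\cite{OKZ} for two descriptions.

\appendices

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}
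A minimizer exists, because $\Lag\to\infty$ as $u\to1/K$ or $v\to\infty$. With sums over $j\in\{k,l\}$,
\[
\partial_u\Lag=\frac1{2(1-Ku)}-\eta\sum_j\frac{j\lambda_j}{1+jv},\qquad
\partial_v\Lag=\frac1{2(1+kv)}-\eta\sum_j\frac{j\lambda_j(1-ju)}{(1+jv)^2}.
\]

We first examine the boundary. If $v=0<u$ and $\partial_u\Lag=0$, then
\[
\tfrac12=\eta\sum_jj\lambda_j(1-Ku)<\eta\sum_jj\lambda_j(1-ju),
\]
so $\partial_v\Lag<0$. If $u=0<v$ and $\partial_v\Lag=0$, then
\[
\tfrac12=\eta\sum_j\frac{j\lambda_j(1+kv)}{(1+jv)^2}<\eta\sum_j\frac{j\lambda_j}{1+jv},
\]
so $\partial_u\Lag<0$. Neither kind of point is a minimizer. At the origin both derivatives equal $\frac12-\eta\sum_jj\lambda_j$, so the origin can be a minimizer only if $\eta$ is not supported.

In the interior, put $x=(1+kv)/(1+lv)\in(k/l,1)$. This is the formula for $v$ in \eqref{uv}. Both derivatives vanish exactly when
\[
2k\lambda_k\eta\,(1+px)(1-Ku)=1+kv=2k\lambda_k\eta\,\big[1-ku+px^2(1-lu)\big].
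\]
Equality of the outer terms is the formula for $u$ in \eqref{uv}. Then $1-Ku=B/A>0$ and $1+kv=\delta x/(lx-k)$. The first equality becomes \eqref{quartic}, which we write as
\[
2k\lambda_k\eta=\frac{\delta x}{lx-k}\cdot\left(m-(lx-k)\frac{px}{1+px}\right)\cdot\frac1{B(x)}.
\]
On $(k/l,1]$ the three factors are positive and non-increasing, and the first is strictly decreasing. Their product falls from $\infty$ to $1/(1+p)$. So there is exactly one interior critical point if $\eta$ is supported, and none otherwise. This identifies the minimizer. Strict monotonicity also shows that $x$ depends continuously on $(\eta,\lambda_k,\lambda_l)$ and tends to $1$ at the edge of the support. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

\subsection{The Johnson Scheme}
Here $m<k$. We recall some standard facts~\cite{GM}. The real functions on the $k$-subsets of $[K]$ split into orthogonal subspaces $\mathcal E_0,\dots,\mathcal E_m$, where $\mathcal E_0$ consists of the constants. Averaging over the sets $S'$ with $|S\setminus S'|=d$ acts on $\mathcal E_j$ as a scalar $c_j(d)$, and
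\[
c_0(d)=1,\qquad c_1(d)=1-\frac{dK}{km},\qquad c_j(m)=(-1)^j\binom mj\Big/\binom kj .
\]
For each $j$ there are unit vectors $\xi_S$ such that $c_j(|S\setminus S'|)=\langle\xi_S,\xi_{S'}\rangle$. We also use the following theorem of Brouwer, Cioab\u{a}, Ihringer and McGinnis~\cite[Sec.~3]{BCIM}, which contains a conjecture of Karloff. For $1\le d\le m$,
\begin{equation}\label{karloff}
d(K-1)\ge km\quad\Longrightarrow\quad c_j(d)\ge c_1(d)\ \text{ for all }j .
\end{equation}

For a design $w$ of order $n$, define
\[
\varphi_j(w)=\sum_{S,S'}w_Sw_{S'}\,c_j(|S\setminus S'|)=\Big\|\sum_Sw_S\xi_S\Big\|^2\ge0 .
\]
Clearly $\varphi_0(w)=1$. For independent $S,S'$ drawn from $w$, the mean of $|S\setminus S'|$ is $k(1-k/n)$. By \eqref{alpha}, every design of order $l$ therefore has $\varphi_1(w)=\alpha$.

\subsection{An Identity for $\Phi$}
Fix a component. Let $s_j=\eta-e_j$, which is the average of $\E V_S^2$ over $|S|=j$. By \eqref{ident}, $b_j^2\varepsilon_j=\sigma vb_j-b_j^2s_j$. By \eqref{alpha}, $b_l=\alpha b_k+(1-\alpha)b_K$. Hence
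\[
\Phi=b_l^2s_l-\alpha b_k^2s_k-(1-\alpha)b_K^2s_K .
\]

Project the random function $S\mapsto V_S$ on $k$-sets onto $\mathcal E_j$. Let $\mu_j\ge0$ be the second moment of this projection, averaged over $S$. Then $s_k=\sum_j\mu_j$, and the average of $\E[V_{\pi S}V_{\pi S'}]$ over $\pi$ is $\sum_jc_j(|S\setminus S'|)\mu_j$. Also $\E[V_TV_S]=\E V_S^2$ for $S\subseteq T$. So for a design of order $n$,
\begin{equation}\label{Pw}
P(w)=b_n^2s_n-2b_nb_ks_k+b_k^2\sum_j\varphi_j(w)\mu_j .
\end{equation}
The uniform design of order $K$ has $\varphi_j=0$ for $j\ge1$. Its value is
\[
P_0=b_K^2s_K-2b_Kb_ks_k+b_k^2\mu_0\ge0 .
\]
Combining the last three displays, we find that for every design $w$ of order $l$,
\begin{equation}\label{PhiId}
\Phi=P(w)-(1-\alpha)P_0+b_k^2\sum_{j\ge2}\big(\alpha-\varphi_j(w)\big)\mu_j .
\end{equation}

\subsection{Case (b)}
Since $\delta$ divides $l$, we can partition an $l$-set $T$ into blocks of size $\delta$. Let $w$ be uniform on the complements of these blocks in $T$. Two different complements satisfy $|S\setminus S'|=\delta$, so
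\[
\varphi_j(w)=\frac\delta l+\frac kl\,c_j(\delta).
\]
By \eqref{karloff}, $\varphi_j(w)\ge\varphi_1(w)=\alpha$. Then \eqref{PhiId} gives $\Phi\le P(w)$.

\subsection{Case (c)}
Let $w$ be any design of order $l$, for instance the uniform one. By \eqref{PhiId}, $\Phi\le P(w)+\alpha b_k^2\sum_{j\ge2}\mu_j$. By \eqref{Pw} and $P_0\ge0$, every design $w'$ of order $K$ satisfies $P(w')\ge b_k^2\sum_{j\ge2}\varphi_j(w')\mu_j$. It remains to find $w'$ with $\varphi_j(w')\ge\kappa$ for all $j\ge2$.

Let $q=\lfloor k/m\rfloor$, and fix disjoint $m$-sets $J_1,\dots,J_q\subset[K]$. Choose the complement of $S$ as follows. It equals each $J_a$ with probability $m/K$. Otherwise it is a uniform $m$-subset of the remaining $K-qm\ge m$ elements. Each element is then omitted with probability $m/K$, so this is a design $w'$ of order $K$.

Fix $j\ge2$. Put $c=c_j(m)$, $z=kc/m$, $\xi=\sum_Sw'_S\xi_S$, and $\xi_a=\xi_{[K]\setminus J_a}$. Each $J_a$ is disjoint from every other complement that occurs in $w'$. Therefore
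\[
\langle\xi,\xi_a\rangle=\frac mK(1+z),\qquad \Big\|\sum_{a=1}^q\xi_a\Big\|^2=q\big(1+(q-1)c\big).
\]
Note that $z=(-1)^j\prod_{h=1}^{j-1}\frac{m-h}{k-h}>-1$. The Cauchy--Schwarz inequality gives
\[
\varphi_j(w')=\|\xi\|^2\ge q\,\frac{m^2}{K^2}\cdot\frac{(1+z)^2}{1+(q-1)c}.
\]
If $j$ is even, then $0\le(q-1)c\le z$, and the last fraction is at least $1$. If $j\ge3$ is odd, then $c<0$ and $z\ge-m^2/k^2$, and the fraction is at least $(1-m^2/k^2)^2$. In both cases
\[
\varphi_j(w')\ge q\,\frac{m^2}{K^2}\Big(1-\frac{m^2}{k^2}\Big)^2=\kappa ,
\]
where we used $K=k+m$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:stat}}\label{app:stat}
Write $\lambda=(\lambda_k,\lambda_l)$. Let $R_\lambda$ and $D_\lambda$ be the rate and the distortion pair in \eqref{param}, and put
\[
G(\lambda)=\fint\Lag^*(S_X(\omega))\,d\omega=R_\lambda+\lambda\cdot D_\lambda .
\]
At the minimizer, $0\le r\le\Lag^*(\eta)\le(\lambda_k+\lambda_l)\eta$. So Lemma~\ref{lem:opt} and Proposition~\ref{prop:ach} show that $(R_\lambda,D_\lambda)$ is achievable.

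Conversely, apply Theorem~\ref{thm:par} to the KLT of an $N$-block, divide by $N$, and use \eqref{szego} with $\psi=\Lag^*$. This gives
\begin{equation}\label{support}
R(D)+\lambda\cdot D\ge G(\lambda)
\end{equation}
for every pair $D$ and every admissible $\lambda$. Hence $R(D_\lambda)=R_\lambda$. By dominated convergence, $D_\lambda$ is continuous in $\lambda$.

\emph{The case $l=K$.} Let $D$ be non-degenerate. The convex non-increasing function $R(\cdot)$ has a subgradient $-\lambda$ at $D$, with $\lambda_k,\lambda_l\ge0$. If one multiplier were zero, dropping the corresponding constraint would not lower the rate. So both are positive. Then $D$ minimizes the left side of \eqref{support}, and equality holds there.

Applying \eqref{support} to all other positive $\lambda'$ shows that $D$ is a supergradient of the concave function $G$ at $\lambda$. In the same way, $D_{\lambda'}$ is a supergradient at each $\lambda'$. A concave function with a continuous selection of supergradients is differentiable. Therefore $D=D_\lambda$.

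\emph{The case $l<K$.} Let $U$ be the set of $\lambda$ for which $p<p_0$ and $S_X$ is supported on a set of positive measure. This set is open and non-empty. Suppose that $D_\lambda=D_{\lambda'}$ for some $\lambda,\lambda'\in U$. Then $R_\lambda=R_{\lambda'}$, so the functions $(u,v)$ that belong to $\lambda'$ also attain $G(\lambda)$. By the uniqueness in Lemma~\ref{lem:opt}, they agree at almost every frequency with those that belong to $\lambda$.

At a supported frequency, $v$ determines $x$, then $u$ determines $p$, and then \eqref{quartic} determines $\lambda_k$. Thus $\lambda=\lambda'$. By invariance of domain, the image of $U$ under the continuous injection $\lambda\mapsto D_\lambda$ is open. At each point of this image, \eqref{support} gives a subgradient of $R(\cdot)$ with two negative entries. So $R(\cdot)$ is locally strictly decreasing in each argument there, and these pairs are non-degenerate. \hfill\IEEEQED

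\end{document}
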